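\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand\R{\mathbb R}
\newcommand\bP{\mathbb P}
\newcommand\bE{\mathbb E}
\newcommand\fE{\mathfrak E}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}
\newcommand\sJ{\mathsf J}
\newcommand\sH{\mathsf H}
\newcommand\mm{\mathbf m}
\newcommand\bt{\mathbf t}
\newcommand\ee{\mathrm e}
\newcommand\dd{\mathrm d}
\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}
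\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Metastability with general coupling disorder]{Metastability for Glauber dynamics\\ with general coupling disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $n$ Ising spins in a magnetic field $h\ge0$, with pair couplings $n^{-1}J_iJ_j+W_{ij}$, evolving under the Metropolis dynamics at a fixed temperature. For $W=0$ and i.i.d.\ weights $J_i\ge0$ with finitely many values, Bovier, den Hollander and Marello computed the average metastable crossover time up to a factor $1+o(1)$, under non-degeneracy hypotheses. We reach the same precision for every law of the weights with finite mean (finite variance if $h=0$), in the whole metastable regime, without any non-degeneracy hypothesis, and for every perturbation $W$ whose operator norm tends to zero. The asymptotics is uniform over the starting configurations near the metastable state, and the rescaled crossover time is asymptotically exponential. The result applies to Chung-Lu graphs, to regular expanders of diverging degree, and to Erd\H{o}s-R\'enyi graphs with average degree $\gg\sqrt{\log n}$. On dense Chung-Lu and Erd\H{o}s-R\'enyi graphs, where the random prefactor was known to be tight, we show that it converges to an explicit log-normal random variable.
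\end{abstract}

\keywords{Curie-Weiss, Glauber dynamics, disorder, metastability, Eyring-Kramers formula, random graphs.}
\subjclass[2020]{60K35; 60K37; 82B44; 82C44}
\maketitle

\section{Introduction and main results}

\subsection{Background}

At low temperature, a mean-field spin system needs a time exponential in its size to leave a local minimum of the free energy. The rate in the exponent is the height of the free energy barrier. The prefactor is more delicate, since it depends on how the dynamics crosses the saddle point. The general theory is described in the monographs by Olivieri and Vares~\cite{OV05} and by Bovier and den Hollander~\cite{BdH15}.

With disorder, the prefactor is known in few cases. The random field Curie-Weiss model was treated by Bovier, Eckhoff, Gayrard and Klein~\cite{BEGK01} for fields with finitely many values, and by Bianchi, Bovier and Ioffe~\cite{BBI09,BBI12} for bounded continuous fields. For couplings $n^{-1}J_iJ_j$, Bovier, den Hollander and Marello~\cite{BdHM22} found the prefactor when the weights $J_i$ take finitely many values, so that the dynamics can be lumped to a finite-dimensional chain. They left continuous laws open, and explained that the coarse-graining of \cite{BBI09,BBI12} fails for them.

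The model in \cite{BdHM22} is an averaged version of the Ising model on the Chung-Lu random graph. On the random graphs themselves less is known. For the dense Erd\H{o}s-R\'enyi graph, den Hollander and Jovanovski~\cite{dHJ21} determined the average crossover time up to a polynomial factor, and predicted that the prefactor is random. Bovier, Marello and Pulvirenti~\cite{BMP21} proved that the prefactor is tight, for small $h$ and for a start from the last-exit biased distribution. Bovier, den Hollander, Marello, Pulvirenti and Slowik~\cite{BdHMPS} extended this comparison with the averaged model to inhomogeneous dense graphs.

In the present paper we prove one sharp formula that covers general weights as well as these random graphs.

\subsection{Glauber dynamics with general coupling disorder}

Let $[n]=\{1,\dots,n\}$ and $\cS_n=\{-1,+1\}^{[n]}$. We are given weights $J_1,\dots,J_n\ge0$ and a real symmetric $n\times n$ matrix $W$ with zero diagonal. Both may depend on $n$. Fix $\beta>0$ and $h\ge0$, and put
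\begin{equation}\label{eq:H}
H_n(\si)=-\sum_{i<j}\Big(\frac{J_iJ_j}{n}+W_{ij}\Big)\si_i\si_j-h\sum_i\si_i,\qquad\si\in\cS_n.
\end{equation}
The Glauber dynamics $(\si(s))_{s\ge0}$ jumps from $\si$ to each configuration $\si'$ that differs from $\si$ in one spin at rate $\ee^{-\beta[H_n(\si')-H_n(\si)]_+}$. Its reversible probability measure is $\mu_n\propto\ee^{-\beta H_n}$. We write $\bP_\si$ and $\bE_\si$ for its law and expectation when it starts from $\si$.

The following assumption is in force throughout the paper, except in Appendix~\ref{app}.

\begin{assumption}\label{ass}
As $n\to\infty$:
\begin{enumerate}
\item The empirical law $\frac1n\sum_i\delta_{J_i}$ converges weakly to the law of a random variable $\sJ$, whose expectation we denote by $\fE$, and $\frac1n\sum_iJ_i\to\fE[\sJ]\in(0,\infty)$. If $h=0$, then also $\frac1n\sum_iJ_i^2\to\fE[\sJ^2]<\infty$.
\item The $\ell^2$-operator norm $\|W\|$ tends to $0$.
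\end{enumerate}
\end{assumption}

\noindent
For i.i.d.\ weights with the stated moments, (1) holds almost surely. The entries of $W$ may have either sign.

\subsection{Metastability with general coupling disorder}

\subsubsection{Free energy}
Put $K_n(\si)=\frac1n\sum_iJ_i\si_i$ and $m_x(j)=\tanh(\beta[jx+h])$. For $x\in\R$, define
\begin{equation}\label{eq:Phin}
\Phi_n(x)=\frac{x^2}2-\frac1{\beta n}\log\sum_{\si\in\cS_n}\exp\Big(\beta\sum_i(J_ix+h)\si_i+\beta\sum_{i<j}W_{ij}\si_i\si_j\Big).
\end{equation}
When $W=0$, the sum over $\si$ equals $\prod_i2\cosh(\beta[J_ix+h])$. The limit of $\Phi_n$ is
\begin{equation}
\Phi(x)=\frac{x^2}2-\frac1\beta\,\fE\big[\log2\cosh(\beta[\sJ x+h])\big].
\end{equation}
The critical points of $\Phi$ solve $x=\fE[\sJ m_x(\sJ)]$, and there are finitely many of them (Lemma~\ref{lem:land}). Let $\cM$ be the set of local minima of $\Phi$, and $\cT$ the set of local maxima, which we call \emph{saddle points}. The \emph{metastable regime} is the set of $(\beta,h)$ for which $|\cM|\ge2$. Fix $r>0$ such that distinct critical points are more than $4r$ apart.

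\subsubsection{Wells and saddle points}
Let $t\in\cT$, and abbreviate $m_t=m_t(\sJ)$ and $\kappa_t=2/(1+|m_t|)$. Define $\lambda_t\ge0$ and $R_t>0$ by
\begin{equation}\label{eq:lambda}
\beta\,\fE\Big[\sJ^2(1-m_t^2)\frac{\kappa_t}{\kappa_t+\lambda_t}\Big]=1,
\qquad
R_t=\beta\,\fE\Big[\frac{\sJ^2(1-m_t^2)}{\kappa_t+\lambda_t}\Big].
\end{equation}
These expectations are finite: $\sJ^2(1-m_t^2)$ is bounded if $t\neq0$, and $0$ is a critical point only if $h=0$. The first equation has a unique solution, because its left-hand side decreases strictly from $1-\Phi''(t)\ge1$ to $0$. Subtracting it from $\beta\fE[\sJ^2(1-m_t^2)]=1-\Phi''(t)$ gives
\begin{equation}\label{eq:lambdaR}
\lambda_tR_t=-\Phi''(t).
\end{equation}
The \emph{weight} of $x\in\cM$ and the \emph{resistance} of $t\in\cT$ are
\begin{equation}\label{eq:QR}
\cQ_n(x)=\sqrt{\beta n}\int_{x-r}^{x+r}\ee^{-\beta n\Phi_n(z)}\,\dd z,
\qquad
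\cR_n(t)=R_t\sqrt{\beta n}\int_{t-r}^{t+r}\ee^{\beta n\Phi_n(z)}\,\dd z.
\end{equation}

\subsubsection{Metastable crossover}
Fix $\mm\in\cM$ such that
\[
\cM(\mm)=\{x\in\cM\setminus\{\mm\}\colon\,\Phi(x)\le\Phi(\mm)\}
\]
is non-empty. Let $\mm_-$ and $\mm_+$ be the nearest points of $\cM(\mm)$ to the left and to the right of $\mm$. Let $\cR_n^\pm$ be the sum of $\cR_n(t)$ over the saddle points between $\mm$ and $\mm_\pm$, with $\cR_n^\pm=\infty$ if $\mm_\pm$ does not exist. Put
\begin{equation}\label{eq:Theta}
\cC_n=\frac1{\cR_n^-}+\frac1{\cR_n^+},\qquad\Theta_n=\frac{\cQ_n(\mm)}{\cC_n}.
\end{equation}
Let $\sH(x,x')$ be the maximum of $\Phi$ on the interval with endpoints $x,x'$, and let $\sH(x,\cA)=\min_{x'\in\cA}\sH(x,x')$. Put $\sH^*=\sH(\mm,\cM(\mm))$ and $\Gamma=\sH^*-\Phi(\mm)$. We call the side $\pm$ \emph{open} if $\mm_\pm$ exists and $\sH(\mm,\mm_\pm)=\sH^*$. The \emph{gate} is the set of saddle points at height $\sH^*$ that lie between $\mm$ and $\mm_\pm$ on an open side.

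The dynamics starts from a configuration whose magnetisation profile is close to $m_\mm$. For $x\in\cM$ and $\delta>0$, let
\begin{equation}
\cS_n[x;\delta]=\Big\{\si\in\cS_n\colon\,\sup_{a\ge0}\Big|\frac1n\sum_{i\colon J_i\le a}\big(\si_i-m_x(J_i)\big)\Big|\le\delta\Big\}.
\end{equation}
As targets we allow any sets $B_n(x)$, $x\in\cM(\mm)$, such that
\begin{equation}\label{eq:target}
B_n(x)\subset\{|K_n-x|\le r\},\qquad\mu_n(B_n(x))\ge\ee^{-o(n)}\mu_n(|K_n-x|\le r).
\end{equation}
Examples are the set $\{|K_n-x|\le r\}$ itself, and the sets with prescribed level magnetisations used in \cite{BdHM22}. The \emph{crossover time} $\tau$ is the hitting time of $\bigcup_{x\in\cM(\mm)}B_n(x)$.

\begin{theorem}[{\bf Average crossover time}]\label{thm:mean}
$\mbox{}$\\
There is a $\delta>0$ such that, uniformly in $\si\in\cS_n[\mm;\delta]$,
\begin{equation}\label{eq:main}
\bE_\si[\tau]=[1+o(1)]\,\Theta_n.
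\end{equation}
In particular, if the gate is a single point $\bt$ and $\Phi''(\mm)\Phi''(\bt)\ne0$, then
\begin{equation}\label{eq:EK}
\bE_\si[\tau]=[1+o(1)]\,\frac{2\pi}{\lambda_\bt}\sqrt{\frac{-\Phi''(\bt)}{\Phi''(\mm)}}\;\ee^{\beta n[\Phi_n(\bt_n)-\Phi_n(\mm_n)]},
\end{equation}
where $\mm_n$ minimises $\Phi_n$ on $[\mm-r,\mm+r]$ and $\bt_n$ maximises $\Phi_n$ on $[\bt-r,\bt+r]$.
\end{theorem}

\begin{theorem}[{\bf Exponential law}]\label{thm:exp}
$\mbox{}$\\
With the same $\delta$, uniformly in $\si\in\cS_n[\mm;\delta]$,
\[
\lim_{n\to\infty}\bP_\si\big(\tau>s\,\bE_\si[\tau]\big)=\ee^{-s},\qquad s\ge0.
\]
\end{theorem}

For i.i.d.\ weights the exponent in \eqref{eq:EK} is random. It is expanded up to $O(1)$ in \cite[Theorem 1.3]{BdHM22}. The next theorem goes up to $o(1)$, which is the precision at which the prefactor becomes visible. Put
\[
\zeta(j)=\log\frac{\cosh(\beta[j\mm+h])}{\cosh(\beta[j\bt+h])},\quad
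Z_n=\sum_i\frac{\zeta(J_i)-\fE[\zeta(\sJ)]}{\sqrt n},\quad
Y_n^x=\sum_i\frac{J_im_x(J_i)-x}{\sqrt n}.
\]

\begin{theorem}[{\bf Randomness of the exponent}]\label{thm:clt}
$\mbox{}$\\
Let $W=0$ and let the weights be i.i.d.\ with $\fE[\sJ^2]<\infty$. In the situation of \eqref{eq:EK},
\[
\log\bE_\si[\tau]=\beta n\Gamma+\sqrt n\,Z_n+\frac\beta2\bigg(\frac{(Y_n^\mm)^2}{\Phi''(\mm)}-\frac{(Y_n^\bt)^2}{\Phi''(\bt)}\bigg)+\log\bigg(\frac{2\pi}{\lambda_\bt}\sqrt{\frac{-\Phi''(\bt)}{\Phi''(\mm)}}\bigg)+o(1)
\]
in probability. The vector $(Z_n,Y_n^\mm,Y_n^\bt)$ converges in distribution to the centred Gaussian vector with the same covariance as $(\zeta(\sJ),\sJ m_\mm(\sJ),\sJ m_\bt(\sJ))$.
\end{theorem}

\subsubsection{Random graphs}
Fix weights that satisfy Assumption~\ref{ass}(1), put $J_{\max}=\max_iJ_i$, and let $0<p_n\le J_{\max}^{-2}$. In the Chung-Lu graph, the edge indicators $A_{ij}$, $i<j$, are independent with mean $p_nJ_iJ_j$. The Ising model on this graph with coupling $1/(np_n)$ per edge is \eqref{eq:H} with
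\begin{equation}\label{eq:WCL}
W_{ij}=\frac{A_{ij}-p_nJ_iJ_j}{np_n}.
\end{equation}
The choice $J_i\equiv1$ gives the Erd\H{o}s-R\'enyi graph. Let $\Theta_n^0$ be the quantity \eqref{eq:Theta} for the same weights and $W=0$. Let $\sJ'$ be an independent copy of $\sJ$, and put $\mathsf m_x=m_x(\sJ)m_x(\sJ')$.

\begin{theorem}[{\bf Crossover time on the Chung-Lu graph}]\label{thm:graph}
$\mbox{}$
\begin{enumerate}
\item If $np_n/(J_{\max}+\sqrt{\log n})\to\infty$, then Theorems~\ref{thm:mean} and \ref{thm:exp} hold for almost every sequence of graphs.
\item If $p_n=p$ is constant and the gate is a single point $\bt$, then, for any choice of $\si\in\cS_n[\mm;\delta]$, $\log(\bE_\si[\tau]/\Theta_n^0)$ converges in distribution to a normal random variable with
\[
\text{mean }\ \frac{\beta^2}4\,\fE\big[\chi\,(\mathsf m_\bt^2-\mathsf m_\mm^2)\big],\qquad
\text{variance }\ \frac{\beta^2}2\,\fE\big[\chi\,(\mathsf m_\mm-\mathsf m_\bt)^2\big],
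\]
where $\chi=\sJ\sJ'(1-p\,\sJ\sJ')/p$.
\end{enumerate}
\end{theorem}

\noindent
For the dense Erd\H{o}s-R\'enyi graph, $\Theta_n^0$ is asymptotically the Curie-Weiss crossover time, and the mean and the variance are
\[
-\frac{\beta^2(1-p)}{4p}(\mm^4-\bt^4)\qquad\text{and}\qquad\frac{\beta^2(1-p)}{2p}(\mm^2-\bt^2)^2.
\]
This identifies the prefactor left open in \cite{dHJ21,BMP21}, in the whole metastable regime.

\subsection{Discussion}

For weights with finite support and $W=0$, \eqref{eq:EK} is the formula of \cite[Theorem 1.1]{BdHM22}. Indeed, $\lambda_\bt=-4\beta\lim_n\gamma_n$ in their notation, and the Stirling corrections in their exponent cancel the products in their determinants. There is one difference in convention: if another minimum ties with $\mm$ in the limit, then we always count it as a target, while in \cite{BdHM22} the free energies at finite $n$ decide. Formula \eqref{eq:main} needs none of parts (2)--(4) of their Hypothesis~1. The minimum and the saddle points may be degenerate, and several saddle points may act in series or in parallel. For diffusions, degenerate saddle points were treated by Berglund and Gentz~\cite{BG10}.

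Assumption~\ref{ass} is deterministic. It also covers every sequence of $d$-regular graphs with coupling $1/d$ per edge whose non-trivial adjacency eigenvalues are $o(d)$: take $J_i\equiv1$ and $W_{ij}=A_{ij}/d-1/n$ for $i\neq j$.

The moment conditions cannot simply be dropped. If $\fE[\sJ]=\infty$, then $\Phi=-\infty$ away from $0$. Appendix~\ref{app} shows that \eqref{eq:main} can fail for $h=0$ without the condition on second moments. We do not determine the asymptotics in these two cases. Graphs of bounded degree, and Erd\H{o}s-R\'enyi graphs with $np_n=O(\sqrt{\log n})$, are not treated either. For graphs that are not dense, \eqref{eq:main} reduces the crossover time to the high-temperature partition function in \eqref{eq:Phin}, which we do not expand further.

\subsection{Techniques and outline}

We use no coarse-graining at the saddle points. Instead, the Hubbard-Stratonovich transform writes the Gibbs measure as a one-parameter mixture of high-temperature measures $\pi_y$, to which the Poincar\'e inequality of Eldan, Koehler and Zeitouni~\cite{EKZ22} applies. Decompositions of this kind were used for functional inequalities by Bauerschmidt and Bodineau~\cite{BB19}, and for approximately low-rank Ising models in \cite{KLR22,KLV24}. Here they give the crossover time on the exponential scale.

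The main new step is the sharp lower bound on the Dirichlet form. Transporting mass along the curve $y\mapsto\pi_y$ loses a constant factor at a non-degenerate saddle point. We show that nothing is lost once $\pi_y$ is reweighted by a suitable Gaussian function of the unstable mode. The matching upper bound uses a test function of the unstable mode, as in \cite{BBI09,BdH15,BdHM22}. To handle individual starting configurations we need only one rough estimate. It comes from a coupling with a perturbed mean-field dynamics, an idea taken from \cite{dHJ21}.

Section~\ref{sec:prep} sets up the decomposition. Section~\ref{sec:land} contains the estimates on the exponential scale, and Section~\ref{sec:saddle} the sharp estimates at a saddle point. Section~\ref{sec:eig} combines them into eigenvalue asymptotics, from which Section~\ref{sec:proofs} derives Theorems~\ref{thm:mean}--\ref{thm:graph}.

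\section{Preparations}\label{sec:prep}

Section~\ref{sec:HS} decomposes the Gibbs measure, and Section~\ref{sec:Dir} the Dirichlet form. Section~\ref{sec:cov} computes covariances under the components.

Throughout, $n$ is large, $C$ denotes constants that do not depend on $n$, and error terms are uniform in the test function $f\colon\cS_n\to\R$. By Assumption~\ref{ass}(1), the empirical laws of the weights are uniformly integrable. In particular, $J_{\max}=o(n)$ and $|K_n|\le C$. We abbreviate
\[
\hat x=\sqrt{\beta n}\,x,\qquad D(u)=1-\tanh^2u,\qquad\kappa(u)=\frac2{1+|\tanh u|}\in[1,2].
\]

\subsection{Decomposition of the Gibbs measure}\label{sec:HS}

Put $v_i=\sqrt{\beta/n}\,J_i$ and $S(\si)=\langle v,\si\rangle=\sqrt{\beta n}\,K_n(\si)$. For $y\in\R$, define
\begin{equation}
\begin{aligned}
\mu(\si)&=\sqrt{2\pi}\,\exp\Big(\tfrac12S(\si)^2+\beta h\sum_i\si_i+\tfrac\beta2\langle\si,W\si\rangle\Big),\\
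\pi_y(\si)&\propto\exp\Big(yS(\si)+\beta h\sum_i\si_i+\tfrac\beta2\langle\si,W\si\rangle\Big),
\end{aligned}
\end{equation}
where $\pi_y$ is a probability measure. The measure $\mu$ is a multiple of $\mu_n$, and $|\log\mu(\si)|\le Cn$. Define $U$ by $U(\hat x)=\beta n\Phi_n(x)$. Then
\begin{equation}\label{eq:HS}
\ee^{-U(y)}\pi_y(\si)=\mu(\si)\,\frac{\ee^{-(y-S(\si))^2/2}}{\sqrt{2\pi}},
\qquad\text{and so}\qquad\mu=\int_\R\ee^{-U(y)}\pi_y\,\dd y.
\end{equation}
Let $\mathsf N$ be a standard normal random variable. By \eqref{eq:HS}, for every $F\ge0$, every interval $I$ and every $a>0$,
\begin{equation}\label{eq:loc}
\mu\big(F\one_{\{S\in I\}}\big)\le\frac1{P(|\mathsf N|\le a)}\int_{I+[-a,a]}\ee^{-U(y)}\pi_y(F)\,\dd y.
\end{equation}
The factor in front is at most $2$ for $a=1$, and tends to $1$ as $a\to\infty$.

Write $\Var_y$ and $\Cov_y$ for variance and covariance under $\pi_y$. Given $f$, we always put $\phi(y)=\pi_y(f)$. Differentiation gives
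\begin{equation}\label{eq:der}
U'(y)=y-\pi_y(S),\qquad U''(y)=1-\Var_y(S),\qquad\phi'(y)=\Cov_y(f,S).
\end{equation}

\subsection{Dirichlet forms}\label{sec:Dir}

Let $\si^i$ be $\si$ with spin $i$ flipped, and let $\partial_if(\si)=\frac12\si_i[f(\si)-f(\si^i)]$, which does not depend on $\si_i$. For a strictly positive measure $\pi$ on $\cS_n$, the \emph{local fields} are $u_i=\partial_i\log\pi$. The Dirichlet form of the associated Metropolis dynamics is
\begin{equation}\label{eq:Dir}
\cE_\pi(f)=\frac12\sum_{\si,i}\min\{\pi(\si),\pi(\si^i)\}\,[f(\si)-f(\si^i)]^2=\sum_i\pi\big(\kappa(u_i)D(u_i)(\partial_if)^2\big).
\end{equation}
The second equality holds because the minimum equals $\frac12(1-|\tanh u_i|)[\pi(\si)+\pi(\si^i)]$. Write $\cE=\cE_\mu$ and $\cE_y=\cE_{\pi_y}$. An integral of minima is at most the minimum of the integrals, so
\begin{equation}\label{eq:conc}
\cE^I(f):=\int_I\ee^{-U(y)}\cE_y(f)\,\dd y\le\cE(f),\qquad I\subset\R.
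\end{equation}

\subsection{Covariances}\label{sec:cov}

We use the following result of Eldan, Koehler and Zeitouni \cite[Theorem 1]{EKZ22}. Let $\pi(\si)\propto\exp(\frac12\langle\si,Q\si\rangle+\langle b,\si\rangle)$, with $Q$ positive semi-definite, $\|Q\|<1$ and $b\in\R^n$. Then
\[
(1-\|Q\|)\Var_\pi(f)\le\sum_i\pi\big(\Var_\pi(f\mid\si_j,\,j\ne i)\big).
\]

\begin{lemma}[{\bf Covariance formula}]\label{lem:cov}
Let $\pi(\si)\propto\exp(\frac12\langle\si,V\si\rangle+\langle b,\si\rangle)$ be a probability measure, where $V$ is symmetric with zero diagonal and $\|V\|\le\frac14$. Then
\begin{equation}\label{eq:PI}
\Var_\pi(f)\le2\sum_i\pi\big(D(u_i)(\partial_if)^2\big)\le2\,\cE_\pi(f),
\end{equation}
and, for all $a\in\R^n$ and a universal constant $C$,
\begin{equation}\label{eq:cov}
\Big|\Cov_\pi(f,\langle a,\si\rangle)-\sum_ia_i\,\pi\big(D(u_i)\partial_if\big)\Big|^2\le C\|V\|^2\,\Var_\pi(f)\sum_ia_i^2\,\pi(D(u_i)).
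\end{equation}
\end{lemma}

\begin{proof}
Given the other spins, $\si_i$ has mean $\tanh u_i$ and variance $D(u_i)$. Hence \eqref{eq:PI} follows from the quoted result with $Q=V+\|V\|\,\mathrm{Id}$. For the same reason, $\Cov_\pi(f,\si_i-\tanh u_i)=\pi(D(u_i)\partial_if)$. The difference in \eqref{eq:cov} is therefore $\Cov_\pi(f,F)$ with $F=\sum_ia_i\tanh u_i$.

Flipping spin $j$ changes $u_i$ by $-2V_{ij}\si_j$. Since $|D'|\le2D$, Taylor expansion gives
\[
\Big|\partial_jF-\sum_iV_{ij}a_iD(u_i)\Big|\le C\sum_iV_{ij}^2|a_i|D(u_i).
\]
The symmetric matrix $(V_{ij}^2)$ has row sums at most $\|V\|^2$, and hence norm at most $\|V\|^2$. Thus $\sum_j(\partial_jF)^2\le C\|V\|^2\sum_ia_i^2D(u_i)$ pointwise. Apply \eqref{eq:PI} to $F$ and use the Cauchy-Schwarz inequality.
\end{proof}

The lemma applies to $\pi_y$ with $V=\beta W$. Since $|S|\le C\sqrt n$, we get
\begin{equation}\label{eq:phi'}
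\phi'(y)^2\le2\Var_y(S)\,\cE_y(f)\le Cn\,\cE_y(f).
\end{equation}
The next lemma evaluates the sums that occur in Lemma~\ref{lem:cov}. It shows why one moment suffices when $h>0$: spins with large weights are frozen.

\begin{lemma}[{\bf Averaging}]\label{lem:avg}
Let $x$ be a critical point of $\Phi$, let $\eps_n\to0$, and let $F$ be bounded and continuous. Put $u_i=\beta[J_ix_i+h+(W\si)_i]$ and $u=\beta[\sJ x+h]$. Uniformly in $\si\in\cS_n$ and in $x_1,\dots,x_n\in[x-\eps_n,x+\eps_n]$,
\[
\sum_iv_i^2D(u_i)F(J_i,u_i)\to\beta\,\fE\big[\sJ^2D(u)F(\sJ,u)\big],\qquad\sum_{i\colon J_i>n^{1/4}}v_i^2D(u_i)\to0.
\]
Consequently, $\Phi_n''\to\Phi''(x)$ uniformly on $[x-\eps_n,x+\eps_n]$.
\end{lemma}

\begin{proof}
Take any sequence of such data, and choose $i$ uniformly at random from $[n]$. The second moment of $(W\si)_i$ is at most $\|W\|^2\to0$, so $(J_i,u_i)$ converges in distribution to $(\sJ,u)$. Both limits follow once $J_i^2D(u_i)$ is shown to be uniformly integrable.

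If $x=0$, then $h=0$, and this follows from the convergence of the second moments. If $x\ne0$, then $J_i\le C(1+|u_i|+|(W\si)_i|)$, and hence $J_i^2D(u_i)\le C(1+(W\si)_i^2)$, which is uniformly integrable. The last claim follows from \eqref{eq:der} and from Lemma~\ref{lem:cov} with $f=S$ and $a=v$.
\end{proof}

\section{The free energy landscape}\label{sec:land}

Section~\ref{sec:crit} describes the critical points and the weights of the wells. Section~\ref{sec:rough} proves a rough Poincar\'e inequality. Section~\ref{sec:up} bounds the probability of climbing out of a well.

\subsection{Critical points and wells}\label{sec:crit}

\begin{lemma}[{\bf Critical points}]\label{lem:land}
$\Phi$ has finitely many critical points, and $\Phi_n\to\Phi$ and $\Phi_n'\to\Phi'$ locally uniformly.
\end{lemma}

\begin{proof}
The critical points are the fixed points of the bounded continuous function $T(x)=\fE[\sJ m_x(\sJ)]$. If $h=0$, then $T$ is odd and strictly concave on $[0,\infty)$, so there are at most three.

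If $h>0$, then $T(0)>0$, and the fixed points lie in a compact subset of $\R\setminus\{0\}$. On a small complex disc around $x\ne0$, the functions $z\mapsto\tanh(\beta[jz+h])$ are holomorphic and bounded uniformly in $j\ge0$. Indeed, the real part of the argument has modulus at least $1$ for large $j$, and the imaginary part has modulus at most $\pi/4$ for all other $j$. Hence $T$ is analytic on $\R\setminus\{0\}$. Being bounded, it is not the identity on a half-line, so it has finitely many fixed points.

Since $|\langle\si,W\si\rangle|\le\|W\|n$, Assumption~\ref{ass} gives $\Phi_n\to\Phi$ pointwise. The functions $\frac12x^2-\Phi_n(x)$ are convex and their limit is $C^1$, which gives the rest.
\end{proof}

It follows that $\cR_n(t)=\ee^{\beta n\Phi(t)+o(n)}$, $\cC_n=\ee^{-\beta n\sH^*+o(n)}$ and $\Theta_n=\ee^{\beta n\Gamma+o(n)}$. Moreover, by \eqref{eq:loc}, for every compact interval $I$,
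\begin{equation}\label{eq:LD}
\mu(K_n\in I)\le\exp\big(-\beta n\min\nolimits_I\Phi+o(n)\big).
\end{equation}

\begin{lemma}[{\bf Gibbs weight of a well}]\label{lem:well}
Let $x\in\cM$.
\begin{enumerate}
\item For every $\eta>0$ there is a $\delta>0$ such that $\cS_n[x;\delta]\subset\{|K_n-x|\le\eta\}$ for large $n$.
\item For every $\delta>0$, $\mu(\cS_n[x;\delta])\ge\ee^{-\beta n\Phi(x)-o(n)}$.
\item $\mu(|K_n-x|\le r)\ge[1-o(1)]\,\cQ_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\frac1n\sum_iJ_im_x(J_i)\to x$. For $\si\in\cS_n[x;\delta]$ and $A>0$,
\[
\Big|\frac1n\sum_iJ_i(\si_i-m_x(J_i))\Big|=\Big|\int_0^\infty\frac1n\sum_{i\colon J_i>a}(\si_i-m_x(J_i))\,\dd a\Big|\le2\delta A+\frac2n\sum_i(J_i-A)_+.
\]
Take $A$ large and then $\delta$ small.

(2) Let $\nu_x$ be the product measure with means $m_x(J_i)$. From $\frac12K_n^2\ge xK_n-\frac12x^2$ we get $\mu\ge\ee^{-\beta n\Phi(x)-o(n)}\nu_x$. By Kolmogorov's maximal inequality, $\nu_x(\cS_n[x;\delta])\ge1-1/(\delta^2n)$.

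(3) By \eqref{eq:der}, $\pi_{\hat z}(K_n)=z-\Phi_n'(z)$, and by \eqref{eq:PI}, $\Var_{\hat z}(K_n)\le2n^{-2}\sum_iJ_i^2\to0$. Hence, for small $\eta>0$, $\pi_{\hat z}(|K_n-x|\le r)\to1$ uniformly in $|z-x|\le\eta$. These $z$ carry a fraction $1-o(1)$ of $\cQ_n(x)$, so the claim follows from \eqref{eq:HS}.
\end{proof}

From now on we put $B_n(x)=\cS_n[x;\delta]$ for $x\in\cM\setminus\cM(\mm)$. The constant $\delta$ will be fixed in Section~\ref{sec:proofs}, and is always small enough for Lemma~\ref{lem:well}(1) with $\eta=r$. Thus, for all $x\in\cM$,
\begin{equation}\label{eq:B}
B_n(x)\subset\{|K_n-x|\le r\},\qquad\mu(B_n(x))\ge\ee^{-\beta n\Phi(x)-o(n)}.
\end{equation}
For non-empty $\cA\subset\cM$, put
\[
B_n(\cA)=\bigcup_{x\in\cA}B_n(x),\qquad\Delta(\cA)=\max_{x\in\cM}\,[\sH(x,\cA)-\Phi(x)]\ge0.
\]

\subsection{A rough Poincar\'e inequality}\label{sec:rough}

Put $x_0=\fE[\sJ]+1$. By \eqref{eq:loc} with $a=\log n$, \eqref{eq:PI} and \eqref{eq:conc},
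\begin{equation}\label{eq:L2}
\mu(f^2)\le[1+o(1)]\Big(2\,\cE(f)+\int_{-\hat x_0}^{\hat x_0}\ee^{-U(y)}\phi(y)^2\,\dd y\Big).
\end{equation}
From any $z\in\R$ we can descend monotonically along $\Phi$ to a point $z^\downarrow\in\cM$, and then
\begin{equation}\label{eq:descend}
\sH(z,\cA)-\Phi(z)\le\max\{0,\,\sH(z^\downarrow,\cA)-\Phi(z)\}\le\Delta(\cA).
\end{equation}

\begin{lemma}[{\bf Rough Poincar\'e inequality}]\label{lem:rough}
$\mbox{}$
\begin{enumerate}
\item Locally uniformly in $z,z'$, $[\phi(\hat z)-\phi(\hat z')]^2\le\ee^{\beta n\sH(z,z')+o(n)}\cE(f)$.
\item If $x\in\cM$ and $f=0$ on $B_n(x)$, then $\phi(\hat x)^2\le\ee^{\beta n\Phi(x)+o(n)}\cE(f)$.
\item If for each $x\in\cA$ either $f=0$ on $B_n(x)$ or $\phi(\hat x)=0$, then $\phi(\hat z)^2\le\ee^{\beta n\sH(z,\cA)+o(n)}\cE(f)$ locally uniformly in $z$, and $\mu(f^2)\le\ee^{\beta n\Delta(\cA)+o(n)}\cE(f)$.
\end{enumerate}
\end{lemma}

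\begin{proof}
(1) By \eqref{eq:phi'} and the Cauchy-Schwarz inequality, $(\int_I|\phi'|)^2\le Cn\,\cE^I(f)\int_I\ee^U$ for every interval $I$.

(2) Fix $\eta\in(0,r)$. By \eqref{eq:LD} and \eqref{eq:B}, the set $B'=B_n(x)\cap\{|K_n-x|\le\eta\}$ has weight at least $\ee^{-\beta n\Phi(x)-o(n)}$. Since $f=0$ on $B'$, we have $\phi(y)^2\pi_y(B')\le\Var_y(f)\le2\cE_y(f)$. Integrate this against $\ee^{-U}$ over $|y-\hat x|\le\hat\eta+1$ and use \eqref{eq:loc}. We find a point $y$ in this interval with $\phi(y)^2\le4\cE(f)/\mu(B')$. Now apply (1) and let $\eta\downarrow0$.

(3) The first bound follows from (1) and (2), and the second then follows from \eqref{eq:L2} and \eqref{eq:descend}.
\end{proof}

\subsection{Climbing out of a well}\label{sec:up}

\begin{lemma}[{\bf Cost of climbing}]\label{lem:up}
Let $x\in\cM$, $z>x$ and $\eta>0$. There is a $\delta>0$ such that the following holds for large $n$. If $\si\le\si'$ coordinatewise for some $\si'\in\cS_n[x;\delta]$, then, for all $s\ge0$,
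\[
\bP_\si\big(K_n(\si(s'))\ge z\text{ for some }s'\le s\big)\le(1+s)\,\ee^{-\beta n[\Phi(z)-\Phi(x)-\eta]}.
\]
The same bound holds for $z<x$, with $\si\ge\si'$ and the event $K_n(\si(s'))\le z$.
\end{lemma}

\begin{proof}
We treat $z>x$. For $z<x$, reverse the order and replace $\eps$ by $-\eps$ in \eqref{eq:mubar}.

Fix a small $\eps>0$. By uniform integrability there is a $\gamma\in(0,1)$ such that $\frac2n\sum_{i\in A}J_i\le\eps/3$ whenever $|A|\le2\gamma n$. For an integer $q$, put $\bar J_i=\min\{\lfloor qJ_i\rfloor/q,\,q\}$ and $\bar K(\xi)=\frac1n\sum_i\bar J_i\xi_i$. The error $e_q=\frac1n\sum_i(J_i-\bar J_i)$ satisfies $\lim_{q\to\infty}\limsup_{n\to\infty}e_q=0$, and we take $q$ so large that $e_q\le\eps/3$. Let $(\xi(s))_{s\geq 0}$ be the Metropolis dynamics for the measure
\begin{equation}\label{eq:mubar}
\bar\mu(\xi)=\exp\Big(\tfrac12\beta n\big(\bar K(\xi)+\eps\big)^2+\beta h\sum_i\xi_i\Big),
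\end{equation}
started from $\si'$.

\smallskip\noindent
\emph{Step 1: Coupling.} Let the two processes flip together at the largest possible rate at sites where they agree, and independently elsewhere. Let $N$ be the number of sites with $\si_i>\xi_i$. Initially $N=0$. As long as $N\le2\gamma n$,
\begin{equation}\label{eq:dom}
K_n(\si)\le\bar K(\xi)+\tfrac23\eps.
\end{equation}
The local fields of the two processes are
\[
u_i=\beta\big[J_i\big(K_n(\si)-\tfrac1nJ_i\si_i\big)+h+(W\si)_i\big],\qquad
\bar u_i=\beta\big[\bar J_i\big(\bar K(\xi)+\eps-\tfrac1n\bar J_i\xi_i\big)+h\big].
\]
Since $J_{\max}=o(n)$, \eqref{eq:dom} implies $(u_i-\bar u_i)_+\le C(J_i-\bar J_i)+\beta|(W\si)_i|$. Hence $2\sum_i(u_i-\bar u_i)_+\le bn$ with $b=C(e_q+\|W\|)$.

In a local field $u$, a spin flips to $\pm1$ at rate $c_\pm(u)=\min\{1,\ee^{\pm2u}\}$. These rates are monotone and $2$-Lipschitz, and $c_++c_-\ge1$. A site where the processes agree therefore turns into one with $\si_i>\xi_i$ at rate at most $2(u_i-\bar u_i)_+$. A site with $\si_i>\xi_i$ is removed at rate $c_-(u_i)+c_+(\bar u_i)\ge1-2(u_i-\bar u_i)_+$. So $N$ increases by one at rate at most $bn$, and decreases by one at rate at least $N-bn$.

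For $a\ge1$, the drift of $\ee^{aN}$ is thus at most $\ee^{aN}(bn\ee^a-N/2)$. Choose $a$ with $a\gamma\ge\beta|\Phi(z)-\Phi(x)|$, and then $q$ so large that $b\,\ee^a\le\gamma/2$. The drift is then non-positive for $N\ge\gamma n$, and at most $n\ee^{a\gamma n}$ otherwise. By optional stopping,
\begin{equation}\label{eq:N}
P(N\text{ exceeds }2\gamma n\text{ by time }s)\le(1+ns\,\ee^{a\gamma n})\,\ee^{-2a\gamma n}\le(1+ns)\,\ee^{-a\gamma n}.
\end{equation}

\smallskip\noindent
\emph{Step 2: Symmetry.} By Lemma~\ref{lem:well}(1), $|\bar K(\si')-x|\le\eps$ for small $\delta$. So $\bar K+\eps$ starts below $z$ if $\eps$ is small. If $K_n$ reaches $[z,\infty)$ while $N\le2\gamma n$, then by \eqref{eq:dom} the process $\xi$ has visited
\[
\cX=\{\xi\colon\,z\le\bar K(\xi)+\eps\le z+2q/n\}.
\]
Both $\cX$ and the dynamics of $\xi$ are invariant under permutations within the level sets of $\bar J$. We may therefore start $\xi$ from $\bar\mu$ conditioned on the orbit $\mathcal O$ of $\si'$. Since $\bar\mu$ is reversible and the total jump rate is at most $n$,
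\begin{equation}\label{eq:stat}
P(\xi\text{ visits }\cX\text{ by time }s)\le(1+ns)\,\bar\mu(\cX)/\bar\mu(\mathcal O).
\end{equation}

\smallskip\noindent
\emph{Step 3: The two weights.} Here $C$ does not depend on $\eps$ or $q$. On $\cX$ we have $\frac12(\bar K+\eps)^2=z(\bar K+\eps)-\frac12z^2+o(1)$. Inserting this in \eqref{eq:mubar} and summing over all $\xi$, we get $\bar\mu(\cX)\le\ee^{-\beta n[\Phi(z)-C\eps]}$.

Let $\mathsf s(m)$ be the entropy of a spin with mean $m$, so that $\mathsf s(\tanh u)=\log2\cosh u-u\tanh u$. There are at most $q^2+1$ level sets of $\bar J$, and on each of them the sums of $\si_i'$ and of $m_x(J_i)$ differ by at most $2\delta n$. The function $\mathsf s$ is uniformly continuous and concave. Hence, for $\delta$ small in terms of $\eps$ and $q$, Stirling's formula gives $\log|\mathcal O|\ge\sum_i\mathsf s(m_x(J_i))-\eps n$. Using $\fE[\sJ m_x(\sJ)]=x$, we obtain
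\[
\frac{\log\bar\mu(\mathcal O)}{\beta n}\ge\frac{x^2}2+h\,\fE[m_x(\sJ)]+\frac1\beta\,\fE[\mathsf s(m_x(\sJ))]-C\eps=-\Phi(x)-C\eps.
\]
Combine these bounds with \eqref{eq:N} and \eqref{eq:stat}, and take $\eps$ small in terms of $\eta$.
\end{proof}

\section{The Dirichlet form near a saddle point}\label{sec:saddle}

Fix $t\in\cT$ and put $I=[\hat t-\hat r,\hat t+\hat r]$, so that $\cR_n(t)=R_t\int_I\ee^U$. In this section we prove that $\cR_n(t)$ is the effective resistance across $t$. Section~\ref{sec:key} introduces the unstable mode. Section~\ref{sec:lower} proves the lower bound on the Dirichlet form, and Section~\ref{sec:upper} the upper bound.

\begin{proposition}[{\bf Resistance of a saddle point}]\label{prop:saddle}
$\mbox{}$
\begin{enumerate}
\item For every $f$, $[\phi(\hat t+\hat r)-\phi(\hat t-\hat r)]^2\le[1+o(1)]\,\cR_n(t)\,\cE^I(f)$.
\item There is a function $g_t\colon\cS_n\to[0,1]$, equal to $0$ on $\{K_n\le t-r\}$ and to $1$ on $\{K_n\ge t+r\}$, such that $\cE(g_t)\le[1+o(1)]/\cR_n(t)$.
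\end{enumerate}
\end{proposition}

\subsection{Key quantities}\label{sec:key}

Write $\lambda=\lambda_t$, $R=R_t$ and $k=-\Phi''(t)=\lambda R\ge0$. By Lemma~\ref{lem:land} we can choose $\eps_n\downarrow0$ so slowly that $\eps_n\ge n^{-1/8}$, $J_{\max}=o(n\eps_n)$, and
\begin{equation}\label{eq:epsn}
\Phi_n(x)\le\Phi_n(t)-n^{-1/2}\quad\text{and}\quad(x-t)\Phi_n'(x)<0\qquad\text{for }\eps_n^2\le|x-t|\le r.
\end{equation}
Put $\ell=\sqrt{\beta n}\,\eps_n$, and define intervals $I_0\subset I_1\subset I$ by
\[
I_0=[\hat t-\eps_n\ell,\hat t+\eps_n\ell],\qquad I_1=[\hat t-2\ell,\hat t+2\ell].
\]
A spin flip changes $S$ by $o(\ell)$. Let $y_*\in I_0$ be a maximiser of $U$ on $I$, and put $U_*=U(y_*)$. By \eqref{eq:epsn}, and because $|U'|\le C\sqrt n$ on $I$,
\begin{equation}\label{eq:ints}
\frac{\ee^{U_*}}{C\sqrt n}\le\int_{I_0}\ee^U\le\int_I\ee^U\le C\sqrt n\,\ee^{U_*},\qquad n\int_{I\setminus I_0}\ee^U=o\Big(\int_{I_0}\ee^U\Big).
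\end{equation}
By Lemma~\ref{lem:avg}, $U''=-k+o(1)$ on $I_1$. Together with \eqref{eq:der} and \eqref{eq:phi'}, this gives
\begin{equation}\label{eq:quad}
U(y)=U_*-\tfrac12[k+o(1)](y-y_*)^2,\qquad\phi'(y)^2\le C\,\cE_y(f),\qquad y\in I_1.
\end{equation}
In particular, $\int_I\ee^U=[1+o(1)]\sqrt{2\pi/k}\,\ee^{U_*}$ if $k>0$.

The \emph{unstable mode} is $X=\langle\theta,\si\rangle$, where
\[
\theta_i=\frac{v_i}{R(\kappa_i+\lambda)}\one_{\{J_i\le n^{1/4}\}},\qquad\kappa_i=\kappa(\beta[J_it+h]).
\]
Note that $\max_i\theta_i\to0$. Define
\[
\varsigma^2=\frac\beta{R^2}\,\fE\Big[\frac{\sJ^2(1-m_t^2)}{(\kappa_t+\lambda)^2}\Big],\qquad
d=\frac\beta{R^2}\,\fE\Big[\frac{\sJ^2(1-m_t^2)\,\kappa_t}{(\kappa_t+\lambda)^2}\Big].
\]
By \eqref{eq:lambda}, $d+\lambda\varsigma^2=1/R$. Hence
\begin{equation}\label{eq:alpha}
Rd=1-k\varsigma^2=:1/\alpha\in(0,1].
\end{equation}
For local fields $u_i$ as in Lemma~\ref{lem:avg}, with $|x_i-t|\le C\eps_n$, that lemma shows that
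\begin{equation}\label{eq:d}
\sum_i\theta_i^2\kappa(u_i)D(u_i),\qquad\sum_i\theta_i^2\kappa_iD(u_i),\qquad\sum_i\theta_i^2\frac{\kappa_i^2}{\kappa(u_i)}D(u_i)\qquad\text{all equal }d+o(1).
\end{equation}
This applies to the local fields of $\pi_y$ for $y\in I_1$, at every $\si$. It also applies to the local fields of $\mu$ at every $\si$ with $|S(\si)-\hat t|\le\ell$.

Put $M(y)=\pi_y(X)$ for $y\in I_1$, and extend $M$ continuously to $\R$ with slope $1$.

\begin{lemma}[{\bf Fluctuations of the unstable mode}]\label{lem:gauss}
Uniformly in $y\in I_1$, $M'(y)=1+o(1)$. Put $Y=M^{-1}(X)$. Under $\pi_y$, both $X-M(y)$ and $Y-y$ converge in distribution to $\varsigma\mathsf N$, uniformly in $y\in I_1$, and
\begin{equation}\label{eq:tail}
\pi_y(|Y-y|\ge a)\le2\exp\Big(-[1+o(1)]\frac{a^2}{2\varsigma^2}\Big),\qquad0\le a\le3\ell.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cov} and \ref{lem:avg}, $M'(y)=\Cov_y(X,S)=\sum_iv_i\theta_i\pi_y(D(u_i))+o(1)=1+o(1)$. For $|z|\le4\ell/\varsigma^2$, the probability measure proportional to $\ee^{zX}\pi_y$ has local fields as in Lemma~\ref{lem:avg}, with $|x_i-t|\le C\eps_n$. By the same two lemmas, the variance of $X$ under this measure is $\varsigma^2+o(1)$. Integrating twice in $z$, we get
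\[
\log\pi_y\big(\ee^{z(X-M(y))}\big)=\tfrac12[\varsigma^2+o(1)]\,z^2,\qquad|z|\le4\ell/\varsigma^2.
\]
This gives the convergence of $X-M(y)$, and the Chernoff bound for deviations up to $4\ell$. Finally, $Y-y=[1+o(1)](X-M(y))$.
\end{proof}

\subsection{Lower bound: a reweighted flow}\label{sec:lower}

We prove Proposition~\ref{prop:saddle}(1). Put $X_*=X-M(y_*)$ and
\[
w=\ee^{-k\alpha X_*^2/2},\qquad\tilde\phi(y)=\frac{\pi_y(fw)}{\pi_y(w)},\qquad\rho(y)=\frac{\pi_y(w^2)}{\pi_y(w)^2}.
\]
If $k=0$, then $w=1$, $\tilde\phi=\phi$ and $\rho=1$.

\begin{lemma}[{\bf Derivative along the flow}]\label{lem:flow}
Fix $L<\infty$. Uniformly in $y\in I_1$ if $k=0$, and uniformly in $|y-y_*|\le L$ if $k>0$,
\[
\tilde\phi'(y)^2\le[1+o(1)]\,R^2d\,\rho(y)\,\cE_y(f).
\]
\end{lemma}

\begin{proof}
Fix $y$. By Lemma~\ref{lem:gauss}, $\pi_y(w)$ is bounded away from $0$. Neither side of the claim changes when a constant is added to $f$, so we may assume that $\pi_y(fw)=0$. Then $|\pi_y(f)|\,\pi_y(w)=|\Cov_y(f,w)|\le\Var_y(f)^{1/2}$, and so $\pi_y(f^2)\le C\cE_y(f)$ by \eqref{eq:PI}. We write $\simeq$ for equality up to $o(1)\,\cE_y(f)^{1/2}$.

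We have $\pi_y(w)\tilde\phi'(y)=\Cov_y(fw,S)$. If $J_i\le n^{1/4}$, then $v_i=R\kappa_i\theta_i+k\theta_i$. The other sites contribute to $S$ a term with variance $o(1)$, by \eqref{eq:PI} and Lemma~\ref{lem:avg}. Applying \eqref{eq:cov} with $a_i=\kappa_i\theta_i$, we get
\begin{equation}\label{eq:flow1}
\pi_y(w)\tilde\phi'(y)\simeq R\sum_i\kappa_i\theta_i\,\pi_y\big(D(u_i)\partial_i(fw)\big)+k\,\pi_y(fwX_*).
\end{equation}
Next, we use
\[
\partial_i(fw)=w\,\partial_if+f\,\partial_iw-2\si_i\,\partial_if\,\partial_iw,\qquad\partial_iw=\theta_i\,[-k\alpha X_*w+o(1)],
\]
where $k\alpha X_*w$ is bounded. By the Cauchy-Schwarz inequality and \eqref{eq:d}, the third term contributes at most $C(\max_i\theta_i)\,\cE_y(f)^{1/2}\simeq0$ to \eqref{eq:flow1}. By \eqref{eq:d}, the contribution of the second term is $\simeq-Rd\,k\alpha\,\pi_y(fwX_*)$. Since $Rd\alpha=1$, this cancels the last term in \eqref{eq:flow1}. We are left with
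\[
\pi_y(w)\tilde\phi'(y)\simeq R\sum_i\kappa_i\theta_i\,\pi_y\big(wD(u_i)\partial_if\big).
\]
By the Cauchy-Schwarz inequality, \eqref{eq:Dir} and the third sum in \eqref{eq:d}, the square of the right-hand side is at most $R^2[d+o(1)]\,\pi_y(w^2)\,\cE_y(f)$.
\end{proof}

By \eqref{eq:phi'} and \eqref{eq:ints}, $(\int_{I\setminus I_1}|\phi'|)^2=o(1)\,\cR_n(t)\,\cE^I(f)$. It remains to bound the increment of $\phi$ over $I_1$.

\smallskip\noindent
\emph{Case $k=0$.} Here $R^2d=R$, and Lemma~\ref{lem:flow} gives $(\int_{I_1}|\phi'|)^2\le[1+o(1)]\,R\,\cE^I(f)\int_I\ee^U$, as claimed.

\smallskip\noindent
\emph{Case $k>0$.} Under $\pi_{y_*+a}$, $X_*$ converges in distribution to $a+\varsigma\mathsf N$. Since $1+k\alpha\varsigma^2=\alpha$, Gaussian integration gives, locally uniformly in $a$,
\[
\pi_{y_*+a}(w)\to\frac{\ee^{-ka^2/2}}{\sqrt\alpha},\qquad\pi_{y_*+a}(w^2)\to\frac{\ee^{-k\alpha a^2/(2\alpha-1)}}{\sqrt{2\alpha-1}}.
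\]
Together with \eqref{eq:quad}, this shows that
\begin{equation}\label{eq:psi}
\ee^{U(y_*+a)-U_*}\rho(y_*+a)\to\alpha\,\psi(a),\qquad\psi(a)=\frac{\ee^{-ka^2/(4\alpha-2)}}{\sqrt{2\alpha-1}},\qquad\int_\R\psi=\sqrt{\frac{2\pi}k}.
\end{equation}
Fix $L$, and choose $y_\pm\in y_*\pm[L,L+1]$ such that $\ee^{-U(y_\pm)}\cE_{y_\pm}(f)\le\cE^I(f)$. Lemma~\ref{lem:flow}, \eqref{eq:psi} and $R^2d\alpha=R$ give
\[
[\tilde\phi(y_+)-\tilde\phi(y_-)]^2\le[1+o(1)]\,R^2d\,\cE^I(f)\int_{y_-}^{y_+}\rho\,\ee^U\le[1+o(1)]\,R\sqrt{2\pi/k}\,\ee^{U_*}\cE^I(f).
\]
At the endpoints $y=y_\pm$, \eqref{eq:PI} and \eqref{eq:psi} give
\[
[\tilde\phi(y)-\phi(y)]^2=\frac{\Cov_y(f,w)^2}{\pi_y(w)^2}\le2\rho(y)\,\cE_y(f)\le[2\alpha\psi(L)+o(1)]\,\ee^{U_*}\cE^I(f).
\]
Finally, by \eqref{eq:quad},
\[
\Big(\int_{I_1\setminus[y_-,y_+]}|\phi'|\Big)^2\le C\,\ee^{U_*}\cE^I(f)\int_{|a|\ge L}\ee^{-ka^2/4}\,\dd a.
\]
Add the square roots of these bounds, and let $n\to\infty$ and then $L\to\infty$. This proves Proposition~\ref{prop:saddle}(1).

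\subsection{Upper bound: a test function}\label{sec:upper}

We prove Proposition~\ref{prop:saddle}(2). Let $p$ be a probability density supported in $[\hat t-2\eps_n\ell,\hat t+2\eps_n\ell]$, and put $\bar p(y)=\sup\{p(y')\colon|y'-y|\le3\max_i\theta_i\}$. Define
\[
g_t(\si)=\begin{cases}\int_{-\infty}^{Y(\si)}p(y)\,\dd y,&|S(\si)-\hat t|\le\ell,\\ \one_{\{S(\si)>\hat t\}},&\text{otherwise}.\end{cases}
\]
By \eqref{eq:Dir}, $\cE(g_t)=\mu(G)$ with $G=\sum_i\kappa(u_i)D(u_i)(\partial_ig_t)^2\le n$. Flipping spin $i$ changes $Y$ by $[2+o(1)]\theta_i$ in absolute value. If $\si$ and all its neighbours lie in the window $\{|S-\hat t|\le\ell\}$, then $G\le[d+o(1)]\,\bar p(Y)^2$ by \eqref{eq:d}. If they all lie outside it, then $G=0$.

In the remaining case $S-\hat t=\pm[1+o(1)]\ell$, and $G=0$ unless $\pm(Y-\hat t)\le2\eps_n\ell+1$. By \eqref{eq:loc}, \eqref{eq:quad} and \eqref{eq:tail}, such configurations have total weight at most
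\[
C\ell\,\exp\Big(-U_*+\tfrac12\big[k-\varsigma^{-2}+o(1)\big]\ell^2\Big).
\]
Since $k\varsigma^2<1$ and $\ell^2\ge\beta n^{3/4}$, their contribution to $\cE(g_t)$ is $o(1/\cR_n(t))$, by \eqref{eq:ints}. Using \eqref{eq:loc} with $a=\ell$, we arrive at
\begin{equation}\label{eq:upper}
\cE(g_t)\le[d+o(1)]\int_{I_1}\ee^{-U(y)}\pi_y\big(\bar p(Y)^2\big)\,\dd y+o(1/\cR_n(t)).
\end{equation}

\smallskip\noindent
\emph{Case $k>0$.} Take $p=p_0(\cdot-y_*)$, with $p_0$ a fixed continuous density of compact support. Multiply the integral in \eqref{eq:upper} by $\ee^{U_*}$ and substitute $y=y_*+a$. By \eqref{eq:quad}, \eqref{eq:tail} and $k\varsigma^2<1$, the integrand is at most $C\ee^{-a^2/C}$. By Lemma~\ref{lem:gauss} and dominated convergence, the limit is
\[
\int_\R\ee^{ka^2/2}\,E\big[p_0(a+\varsigma\mathsf N)^2\big]\,\dd a=\sqrt\alpha\int_\R p_0(a)^2\,\ee^{k\alpha a^2/2}\,\dd a.
\]
The infimum over $p_0$ equals $\alpha\sqrt{k/2\pi}$, and is approached by truncations of the density proportional to $\ee^{-k\alpha a^2/2}$. Since $d\alpha=1/R$, a diagonal choice of $p_0$ gives the claim.

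\smallskip\noindent
\emph{Case $k=0$.} Choose $\eta=\eta_n\downarrow0$ such that $|U''|\le\eta^2$ on $I_1$, and take
\[
p=\frac1{Z_p}\,\one_{I_0}\,\ee^{U-(U')^2/\eta},
\]
with $Z_p$ the normalising constant. Integration by parts gives $\int_{I_0}(U')^2\ee^U\le\eta^2\int_{I_0}\ee^U$, because the boundary terms are negative by \eqref{eq:epsn}. Hence $Z_p\ge(1-\eta)\int_{I_0}\ee^U$.

For $y\in I_1$ and $y'\in I_0$, Taylor expansion around $y'$ gives
\[
U(y)\ge U(y')-|U'(y')|\,|y-y'|-\tfrac12\eta^2(y-y')^2\ge U(y')-\frac{U'(y')^2}\eta-\eta(y-y')^2.
\]
Therefore $\bar p(Y)\le Z_p^{-1}\ee^{U(y)+\eta(|Y-y|+1)^2}\one_{\{|Y-y|\le3\ell\}}$, and \eqref{eq:tail} yields $\pi_y(\bar p(Y)^2)\le[1+o(1)]\,Z_p^{-2}\ee^{2U(y)}$. Insert this in \eqref{eq:upper}, and use \eqref{eq:ints} and $d=1/R$. This completes the proof of Proposition~\ref{prop:saddle}.

\section{Eigenvalue estimates}\label{sec:eig}

Behind barriers higher than $\sH^*$ there may be wells that are harder to leave than the well of $\mm$. For the moment we add them to the target, and put
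\[
\cA=\cM(\mm)\cup\{x\in\cM\colon\,\sH(\mm,x)>\sH^*\}.
\]
Let $\Lambda_1\le\Lambda_2$ be the two smallest eigenvalues of minus the generator of the dynamics killed on $B_n(\cA)$. They are the first two min-max values of $\cE(f)/\mu(f^2)$ over functions $f$ that vanish on $B_n(\cA)$.

\begin{proposition}[{\bf Dirichlet eigenvalues}]\label{prop:eig}
There is a $c_0\in(0,\Gamma)$, depending only on $\Phi$, such that
\[
\Lambda_1=[1+o(1)]/\Theta_n,\qquad\Lambda_2\ge\ee^{-\beta n(\Gamma-c_0)}.
\]
\end{proposition}

\begin{proof}
Every $x\in\cM\setminus(\cA\cup\{\mm\})$ satisfies
\begin{equation}\label{eq:shallow}
\Phi(x)>\Phi(\mm),\qquad\sH(x,\mm)\le\sH^*,\qquad\sH(x,\cA)\le\sH^*.
\end{equation}
Hence $\Delta(\cA\cup\{\mm\})<\Gamma$. The bound on $\Lambda_2$ follows from Lemma~\ref{lem:rough}(3) under the single linear constraint $\phi(\hat\mm)=0$.

\smallskip\noindent
\emph{Upper bound on $\Lambda_1$.} Let $\cT^\pm$ be the set of saddle points between $\mm$ and the nearest point of $\cA$ on the side $\pm$ (empty if there is no such point), and put $\tilde\cR^\pm=\sum_{t\in\cT^\pm}\cR_n(t)$. Define
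\[
g=1-\sum_{t\in\cT^+}\frac{\cR_n(t)}{\tilde\cR^+}\,g_t-\sum_{t\in\cT^-}\frac{\cR_n(t)}{\tilde\cR^-}\,(1-g_t).
\]
This function vanishes on $B_n(\cA)$ and equals $1$ on $\{|K_n-\mm|\le r\}$. So $\mu(g^2)\ge[1-o(1)]\cQ_n(\mm)$ by Lemma~\ref{lem:well}(3). A spin flip changes at most one of the $g_t$. By Proposition~\ref{prop:saddle}(2), each side with $\cT^\pm\neq\emptyset$ therefore contributes at most $[1+o(1)]/\tilde\cR^\pm$ to $\cE(g)$.

On an open side, the nearest point of $\cA$ is $\mm_\pm$, and $\tilde\cR^\pm=\cR_n^\pm$. A side that is not open contributes $o(\cC_n)$, both to $\cE(g)$ and to $\cC_n$, because there every point of $\cA$ lies behind a saddle point higher than $\sH^*$. Thus $\cE(g)\le[1+o(1)]\cC_n$.

\smallskip\noindent
\emph{Lower bound on $\Lambda_1$.} Let $f$ vanish on $B_n(\cA)$, and let $\cE^\pm(f)$ be the quantity \eqref{eq:conc} for the half-lines $\{\pm(y-\hat\mm)>0\}$. Consider an open side. Split the interval between $\mm$ and $\mm_\pm$ into the windows $[t-r,t+r]$, $t\in\cT^\pm$, and the remaining closed intervals, on which $\Phi<\sH^*$. Use Proposition~\ref{prop:saddle}(1) on the windows, Lemma~\ref{lem:rough}(1) on the remaining intervals, and Lemma~\ref{lem:rough}(2) at $\mm_\pm$. Since $\cR_n^\pm=\ee^{\beta n\sH^*+o(n)}$, the Cauchy-Schwarz inequality gives
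\[
\phi(\hat\mm)^2/\cR_n^\pm\le\cE^\pm(f)+o(1)\,\cE(f).
\]
Summing over the open sides and using \eqref{eq:conc}, we get $\cC_n\phi(\hat\mm)^2\le[1+o(1)]\cE(f)$.

Choose $\eta\in(0,r)$ such that $\Phi<\sH^*$ on $[\mm-\eta,\mm+\eta]$. By Lemma~\ref{lem:rough}(1), the last bound also holds for $\phi(\hat z)$, uniformly in $|z-\mm|\le\eta$. For $|z-\mm|\ge\eta$ and $|z|\le x_0$, \eqref{eq:descend} and \eqref{eq:shallow} show that $\sH(z,\cA)-\Phi(z)\le\Gamma-c$ for some $c>0$. By Lemma~\ref{lem:rough}(3), these $z$ contribute $o(\Theta_n)\cE(f)$ to \eqref{eq:L2}. Hence
\[
\mu(f^2)\le[1+o(1)]\,\frac{\cQ_n(\mm)}{\cC_n}\,\cE(f).\qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

Section~\ref{sec:pf1} proves Theorems~\ref{thm:mean} and \ref{thm:exp}, Section~\ref{sec:pf2} proves Theorem~\ref{thm:clt}, and Section~\ref{sec:pf3} proves Theorem~\ref{thm:graph}.

\subsection{Average crossover time and exponential law}\label{sec:pf1}

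Let $\eta>0$ be small, depending only on $\Phi$. Fix $\delta$ so small that Lemma~\ref{lem:up} holds for all $x\in\cM$ and $z\in\cT$. To reach $B_n(x')$ from $B_n(x)$, the function $K_n$ must pass the highest saddle point between $x$ and $x'$. Therefore
\begin{equation}\label{eq:hit}
\bP_\si\big(B_n(x')\text{ is hit by time }s\big)\le(1+s)\,\ee^{-\beta n[\sH(x,x')-\Phi(x)-\eta]},\qquad\si\in B_n(x),
\end{equation}
for $x\in\cM\setminus\cM(\mm)$ and $x'\in\cM\setminus\{x\}$.

\subsubsection{The enlarged target}
Let $\tau'$ be the hitting time of $B_n(\cA)$. Since $|\log\mu(\si)|\le Cn$, the spectral decomposition of the killed semigroup gives
\[
\big|\bP_\si(\tau'>s)-a_n(\si)\,\ee^{-\Lambda_1s}\big|\le\ee^{Cn-\Lambda_2s},\qquad s\ge0,
\]
with $a_n(\si)$ independent of $s$. Put $s_0=\ee^{\beta n(\Gamma-c_0/2)}$. By Proposition~\ref{prop:eig}, $\Lambda_1s_0\to0$ and $\Lambda_2s_0\ge\ee^{\beta nc_0/2}$. For $\si\in B_n(\mm)$ and $\eta<c_0/2$, \eqref{eq:hit} gives $\bP_\si(\tau'\le s_0)\to0$. Hence $a_n(\si)\to1$. It follows that, uniformly in $\si\in B_n(\mm)$,
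\begin{equation}\label{eq:tau'}
\bE_\si[\tau']=[1+o(1)]\,\Theta_n,\qquad\bP_\si(\tau'>s\,\Theta_n)\to\ee^{-s},\quad s\geq 0.
\end{equation}

\subsubsection{Removing the additional wells}
The following argument is of Freidlin-Wentzell type (see \cite{OV05}). Choose a total order $\prec$ on $\cM$ along which $\Phi$ is non-decreasing, and for which $\cM(\mm)=\{x\colon x\prec\mm\}$. For $x\succeq\mm$, put
\[
\sH_x=\sH(x,\{x'\colon x'\prec x\}),\qquad\mathsf c(x,x')=\sH(x,x')-\sH_x,\qquad\cA_x=\{x'\colon x'\prec x\text{ or }\mathsf c(x,x')>0\}.
\]
Then $\cA_\mm=\cA$, and $\mathsf c(x,\cdot)\ge0$ on $\cA_x$. Every $x'\notin\cA_x$ has $\Phi(x')\ge\Phi(x)$ and $\sH(x',\cA_x)\le\sH_x$, so $\Delta(\cA_x)\le\sH_x-\Phi(x)$.

Let $\tau_x$ be the hitting time of $B_n(\cA_x)$. By Lemma~\ref{lem:rough}(3),
\[
\bP_\si(\tau_x>s)\le\exp\big(Cn-s\,\ee^{-\beta n[\sH_x-\Phi(x)]-o(n)}\big)\qquad\text{for all }\si\text{ and }s.
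\]
Combine this with \eqref{eq:hit} at $s=\ee^{\beta n[\sH_x-\Phi(x)+\eta]}$. For $\si\in B_n(x)$ and $x'\in\cA_x$ we obtain
\begin{equation}\label{eq:step}
\bE_\si[\tau_x]\le\ee^{\beta n[\sH_x-\Phi(x)+\eta]},\qquad\bP_\si\big(\si(\tau_x)\in B_n(x')\big)\le\ee^{-\beta n[\mathsf c(x,x')-3\eta]}.
\end{equation}

For $x\succ\mm$, let $E_x\in(0,\infty)$ be the maximum over $\si\in B_n(x)$ of the average hitting time of $B_n(\cM(\mm)\cup\{\mm\})$. Apply the strong Markov property at $\tau_x$, use \eqref{eq:step}, and keep the largest term. We find that either $E_x\le\ee^{\beta n[\sH_x-\Phi(x)+4\eta]}$, or
\[
E_x\le\ee^{-\beta n[\mathsf c(x,x')-4\eta]}E_{x'}\qquad\text{for some }x'\in\cA_x\text{ with }x'\succ\mm.
\]
Iterate the second alternative, which gives a sequence $x=x_1,x_2,\dots$. No point can recur. Indeed, a cycle contains a step that goes up in the order, this step has $\mathsf c>0$, and for small $\eta$ we would get $E_{x_i}<E_{x_i}$. So the first alternative holds at some $x_l$ with $l\le|\cM|$.

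Since $\sH_{x_i}\le\sH(x_i,\mm)$, we have
\[
\sH(x_{i+1},\mm)\le\max\{\sH(x_i,x_{i+1}),\sH(x_i,\mm)\}\le\sH(x_i,\mm)+\mathsf c(x_i,x_{i+1}).
\]
Hence $\sH_{x_l}\le\sH(x,\mm)+\sum_{i<l}\mathsf c(x_i,x_{i+1})$. With $c_1=\min_{x\succ\mm}\Phi(x)-\Phi(\mm)>0$, we conclude that
\begin{equation}\label{eq:Ex}
E_x\le\ee^{\beta n[\sH(x,\mm)-\Phi(\mm)-c_1+4|\cM|\eta]},\qquad x\succ\mm.
\end{equation}

Put $E^*=\max_{\si\in B_n(\mm)}\bE_\si[\tau]$. For $\si\in B_n(\mm)$ and small $\eta$, \eqref{eq:step} and \eqref{eq:Ex} give
\[
0\le\bE_\si[\tau]-\bE_\si[\tau']\le\sum_{x\in\cA\setminus\cM(\mm)}\ee^{-\beta n[\sH(\mm,x)-\sH^*-3\eta]}\,(E_x+E^*)=o(\Theta_n)+o(E^*).
\]
Taking the maximum over $\si$ and using \eqref{eq:tau'}, we get $E^*\le[1+o(1)]\Theta_n$, and then \eqref{eq:main}. By \eqref{eq:step}, also $\bP_\si(\tau\ne\tau')\to0$. Hence Theorem~\ref{thm:exp} follows from \eqref{eq:tau'}.

If the gate is $\{\bt\}$, then
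\begin{equation}\label{eq:single}
\Theta_n=[1+o(1)]\,\cQ_n(\mm)\,\cR_n(\bt).
\end{equation}
If moreover $\Phi''(\mm)\Phi''(\bt)\ne0$, then Lemmas~\ref{lem:avg} and \ref{lem:land} allow us to apply Laplace's method to \eqref{eq:QR}. The prefactor is $2\pi R_\bt/\sqrt{-\Phi''(\mm)\Phi''(\bt)}$, and \eqref{eq:EK} follows from \eqref{eq:lambdaR}.\qed

\begin{remark}
{\rm The starting configuration enters the proof only through Lemma~\ref{lem:up}. If $\mm$ is the leftmost minimum, then Theorems~\ref{thm:mean} and \ref{thm:exp} therefore also hold for every $\si$ that lies below a configuration in $\cS_n[\mm;\delta]$, in particular for $\si\equiv-1$.}
\end{remark}

\subsection{Randomness of the exponent}\label{sec:pf2}

For $W=0$, \eqref{eq:Phin} gives $\beta n[\Phi_n(\bt)-\Phi_n(\mm)]=\beta n\Gamma+\sqrt n\,Z_n$, and $\sqrt n\,\Phi_n'(x)=-Y_n^x$ for $x\in\{\mm,\bt\}$. The central limit theorem applies to $(Z_n,Y_n^\mm,Y_n^\bt)$. Almost surely $\bt_n\to\bt$ and $\Phi_n'(\bt_n)=0$ for large $n$, and $\Phi_n''=\Phi''(\bt)+o(1)$ between $\bt$ and $\bt_n$ by Lemma~\ref{lem:avg}. Hence
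\[
n[\Phi_n(\bt_n)-\Phi_n(\bt)]=-[1+o(1)]\,\frac{(Y_n^\bt)^2}{2\Phi''(\bt)}.
\]
The same holds at $\mm$. Inserting both in \eqref{eq:EK}, we obtain Theorem~\ref{thm:clt}.\qed

\subsection{Random graphs}\label{sec:pf3}

Let $\mathbf E$ denote expectation over the graph.

(1) We use the following bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH16}. Let $Q$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centred and bounded by $1$. Then, with a universal constant $C$,
\[
\|Q\|\le C\max_i\Big(\sum_j\mathbf E[Q_{ij}^2]\Big)^{1/2}+a\qquad\text{with probability at least }1-n\ee^{-a^2/C}.
\]
Apply this to $Q=np_nW$. By the Borel-Cantelli lemma, almost surely for large $n$,
\[
\|W\|\le C\,\frac{\sqrt{np_nJ_{\max}}+\sqrt{\log n}}{np_n}\to0.
\]
So Assumption~\ref{ass} holds almost surely.

(2) Now the weights are bounded, $|W_{ij}|\le C/n$, and $\mathbf E[W_{ij}^2]=\chi_{ij}/n^2$ with $\chi_{ij}=J_iJ_j(1-pJ_iJ_j)/p$. Let $\nu_x$ be the product measure with means $m_x(J_i)$, and put
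\[
\Xi_n(x)=\log\nu_x\big(\ee^{\beta\sum_{i<j}W_{ij}\si_i\si_j}\big),\qquad L_n(x)=\beta\sum_{i<j}W_{ij}\,m_x(J_i)m_x(J_j).
\]
The perturbation $W$ lowers $\beta n\Phi_n$ by $\Xi_n$. By \eqref{eq:main} and \eqref{eq:single}, almost surely
\begin{equation}\label{eq:ratio}
\frac{\bE_\si[\tau]}{\Theta_n^0}=[1+o(1)]\int\ee^{\Xi_n}\,\dd\varrho_n^\mm\int\ee^{-\Xi_n}\,\dd\varrho_n^\bt.
\end{equation}
Here $\varrho_n^\mm$ and $\varrho_n^\bt$ are the probability measures obtained by normalising the integrands in \eqref{eq:QR} for $W=0$. They do not depend on the graph, and converge weakly to $\delta_\mm$ and $\delta_\bt$.

Put $b(x)=\frac14\beta^2\,\fE[\chi(1-\mathsf m_x^2)]$. We claim that, for every deterministic sequence $x_n\to x$,
\begin{equation}\label{eq:Xi}
\Xi_n(x_n)-L_n(x)\to b(x)\qquad\text{in probability}.
\end{equation}
We prove this by computing two moments. Related computations for the partition function on the Erd\H{o}s-R\'enyi graph are due to Kabluchko, L\"owe and Schubert~\cite{KLS21}. For bounded numbers $e_{ij}$,
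\begin{equation}\label{eq:mgf}
\log\mathbf E\big[\ee^{\beta\sum_{i<j}W_{ij}e_{ij}}\big]=\frac{\beta^2}{2n^2}\sum_{i<j}\chi_{ij}e_{ij}^2+O(n^{-1}).
\end{equation}
Put $e_{ij}(\si)=\si_i\si_j-m_{x_n}(J_i)m_{x_n}(J_j)$, and let $\si,\si'$ be independent with law $\nu_{x_n}$. The bounded random variables
\[
\frac{\beta^2}{2n^2}\sum_{i<j}\chi_{ij}e_{ij}(\si)^2\qquad\text{and}\qquad\frac1{n^2}\sum_{i<j}\chi_{ij}e_{ij}(\si)e_{ij}(\si')
\]
have means $b(x)+o(1)$ and $0$. Their variances are $O(n^{-1})$, because terms with disjoint pairs of indices are independent. By \eqref{eq:mgf}, the first two moments of $\ee^{\Xi_n(x_n)-L_n(x_n)}$ therefore converge to $\ee^{b(x)}$ and $\ee^{2b(x)}$. Since also $\mathbf E[(L_n(x_n)-L_n(x))^2]\to0$, we get \eqref{eq:Xi}.

By Jensen's inequality and \eqref{eq:mgf}, $\mathbf E[\ee^{\pm2\Xi_n(z)}]$ and $\mathbf E[\ee^{\pm2L_n(z)}]$ are bounded uniformly in $n$ and $z$. Hence $\mathbf E|\ee^{\pm\Xi_n(z)}-\ee^{\pm[L_n(x)+b(x)]}|$ is bounded, and by \eqref{eq:Xi} it tends to $0$ as $n\to\infty$ and $z\to x$. Integrating over $z$ in \eqref{eq:ratio}, we obtain
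\[
\log\frac{\bE_\si[\tau]}{\Theta_n^0}=b(\mm)-b(\bt)+L_n(\mm)-L_n(\bt)+o(1)\qquad\text{in probability}.
\]
The difference $L_n(\mm)-L_n(\bt)$ is a sum of independent centred terms of size $O(n^{-1})$, and its variance tends to $\frac12\beta^2\,\fE[\chi(\mathsf m_\mm-\mathsf m_\bt)^2]$. Lindeberg's theorem completes the proof of Theorem~\ref{thm:graph}.\qed

\appendix

\section{The second moment condition at zero field}\label{app}

Take $h=0$, $\beta>1$, $W=0$ and $n$ odd. Let $J_i=1$ for $i<n$ and $J_n=n^{3/4}$. Assumption~\ref{ass} holds with $\sJ\equiv1$, except for the convergence of the second moments. Let $\pm m^*$ be the two minima of $\Phi$, let $\mm=-m^*$, and take the target $\{|K_n-m^*|\le r\}$. We show that \eqref{eq:main} fails, because flipping the heavy spin jumps over the top of the barrier.

Put $\Sigma=\sum_{i<n}\si_i$. The pair $(\si_n,\Sigma)$ is a reversible Markov chain. Let $\Sigma^*$ be an even integer nearest to $nm^*$, and consider the path
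\[
(-1,-\Sigma^*)\to\dots\to(-1,0)\to(+1,0)\to\dots\to(+1,\Sigma^*).
\]
Its first state lies in $\cS_n[\mm;\delta]$ and its last state lies in the target. Along the path, $S^2\ge\beta\sqrt n+\beta\Sigma^2/n$. The Curie-Weiss free energy on $[-m^*,m^*]$ is maximal at $0$, so by Stirling's formula every state on the path has $\mu$-weight at least $n^{-C}2^n\ee^{\beta\sqrt n/2}$. By \eqref{eq:Dir}, the conductance between two consecutive states is at least the smaller of their weights.

The average hitting time of one state from another is at most the total weight times the effective resistance between them (see \cite[Chapter 7]{BdH15}). For $\si$ in the first state this gives
\[
\bE_\si[\tau]\le n^C\,2^{-n}\ee^{-\beta\sqrt n/2}\mu(\cS_n).
\]
The convergence $\Phi_n\to\Phi$ does not use second moments, so $\mu(\cS_n)=[2+o(1)]\cQ_n(\mm)$ by \eqref{eq:HS}, \eqref{eq:loc} and symmetry. Moreover, $\ee^{U(0)}=2^{-n}$ and $|U'|\le C\sqrt n$ on $[-\hat r,\hat r]$, so $\cR_n(0)\ge2^{-n}/(C\sqrt n)$. Hence
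\[
\bE_\si[\tau]\le n^C\ee^{-\beta\sqrt n/2}\,\Theta_n=o(\Theta_n).
\]

\end{document}
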